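# A short proof of Lev's theorem on approximate convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev proved that $F(x)=\min_{k\ge1}k\|x\|^{1-1/k}$ is the largest $(1,1)$-convex function on $[0,1]$ that is non-positive at both endpoints. We give a self-contained half-page proof, based on the AM–GM inequality and the dilation of a chord. The same argument finds the largest $(1,p)$-convex function for every $0<p\le 1$, which answers a question of Lev in that range.

## 1. Introduction

Let $\mathcal F_0$ be the class of functions $f\colon[0,1]\to\mathbb R$ such that $f(0)\le0$, $f(1)\le0$, and

$$
f(\lambda a+(1-\lambda)b)\le\lambda f(a)+(1-\lambda)f(b)+|b-a|
\qquad(a,b,\lambda\in[0,1]). \tag{1}
$$

No regularity of $f$ is assumed. For $x\in[0,1]$ put $\|x\|=\min\{x,1-x\}$ and

$$
F(x)=\min_{k\ge1}\,k\|x\|^{1-1/k},
$$

where $k$ runs over the positive integers and the term with $k=1$ is the constant $1$.

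**Theorem 1** (Lev [3, Theorem 1]). *We have $F\in\mathcal F_0$, and $f\le F$ for every $f\in\mathcal F_0$.*

### Previous work

The function $F$ appears in the edge-isoperimetric inequalities of Bollobás and Leader [1] for grids and tori. Lev [4] connected edge-isoperimetry in abelian Cayley graphs with inequalities such as (1). In [3] he proved Theorem 1 and used it to obtain a bound of Bollobás–Leader type for all connected finite abelian Cayley graphs. Diskin and Samotij [2] later gave a short entropy proof of a slightly weaker form of the grid and torus bounds, which does not yield Theorem 1.

The simplest proof of Theorem 1 that I know of is the original one. The bound $f\le F$ is easy, and the work lies in showing that $F$ satisfies (1). Lev does this in two parts.

* **Reduction to chords that end at $0$ or $1$** [3, Lemma 2 and Claim 1]. He perturbs the function to make it strictly concave, subtracts a linear function, and inverts the two monotone branches of the result. He then uses the continuity and convexity properties of these inverses to control the widths of level sets, and removes the perturbation by a limit.
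* **Verification for chords over $[0,b]$.** For $b\le\frac12$ he uses a substitution and a polynomial factorization. For $b>\frac12$ he gives a separate argument by contradiction, which uses the monotonicity of $F(z)/z$ to return to the first case.

### What is new

We keep the plan of reducing to chords that end at $0$ or $1$, but each part now takes a few lines.

* **The reduction is a dilation.** If a chord is dilated about the point where (1) is tested, the left side of (1) stays fixed and the right side is concave in the dilation factor. This replaces Lev's lemma and claim. Continuity, strict concavity, inverse functions and limits are not needed.
* **The verification is a sum of two inequalities.** We prove $bF(x)\le xF(b)+b^2$ for all $x,b\in[0,1]$, dropping the natural restriction $x\le b$. We can then pass freely from $b$ to $\|b\|$, and the separate argument for $b>\frac12$ disappears.

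The comparison of the $k$-th and $(k+1)$-st terms in Step 1 below is Lev's: his factorization is equivalent to our use of AM–GM. The easy Step 3 is also his.

Section 2 is the complete proof of Theorem 1, and it uses no cited result. The other two sections are supplements. Section 3 recalls Lev's isoperimetric application, and Section 4 proves the new extension to exponents $0<p<1$.

## 2. Proof of Theorem 1

By definition, $F\le1$, $F(0)=F(1)=0$, and $F(1-x)=F(x)$. Also $F$ is concave, being the pointwise minimum of the concave functions $kx^{1-1/k}$ and $k(1-x)^{1-1/k}$.

**Step 1: chords that end at $0$ or $1$.** Let $x,b\in[0,1]$ and $c=\|b\|$. The AM–GM inequality for $k$ copies of $xc^{1-1/k}$ and one copy of $c^2$ gives

$$
x\cdot kc^{1-1/k}+c^2\ \ge\ c\,(k+1)x^{k/(k+1)}\ \ge\ cF(x).
$$

Minimizing over $k$, we get

$$
cF(x)\le xF(b)+c^2 .
$$

Since $F\le 1$, $c\le b$, and $c\in\{b,1-b\}$, we also have

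$$
(b-c)F(x)\le b-c=b^2-c^2 .
$$

The sum of the last two inequalities is

$$
bF(x)\le xF(b)+b^2. \tag{2}
$$

Taking $x=(1-\lambda)b$ and dividing by $b$ shows that $F$ satisfies (1) when $0=a<b$. By symmetry, it also does so when $a<b=1$.

**Step 2: all chords.** To prove (1) for $F$, we may assume $a<b$ and $0<\lambda<1$. Put $x=\lambda a+(1-\lambda)b$, and dilate $[a,b]$ about $x$:

$$
a_t=x+t(a-x),\qquad b_t=x+t(b-x),\qquad\text{so that}\quad \lambda a_t+(1-\lambda)b_t=x .
$$

Let $T\ge1$ be the largest $t$ for which $a_t,b_t\in[0,1]$. Then $a_T=0$ or $b_T=1$. The function

$$
R(t)=\lambda F(a_t)+(1-\lambda)F(b_t)+(b_t-a_t)
$$

is concave on $[0,T]$. We have $R(0)=F(x)$, and $R(T)\ge F(x)$ by Step 1. Hence $R(1)\ge F(x)$, which is (1). Thus $F\in\mathcal F_0$.

**Step 3: maximality.** Let $f\in\mathcal F_0$ and $0<t<1$. Applying (1) with $a=t^{k-1}$, $b=0$ and $\lambda=t$ gives

$$
f(t^k)\le t f(t^{k-1})+t^{k-1}\qquad(k\ge1).
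$$

Since $f(1)\le0$, induction gives $f(t^k)\le kt^{k-1}$. That is, $f(x)\le kx^{1-1/k}$ for all $0<x<1$ and $k\ge1$. The same applies to $x\mapsto f(1-x)$, which also lies in $\mathcal F_0$. So $f\le F$ on $(0,1)$, and at the endpoints this holds by assumption. ∎

## 3. The isoperimetric application

For completeness we include the application of Theorem 1 given in [3]. The deduction is Lev's [3, 4]. For subsets $A,S$ of a finite abelian group $G$, let

$$
\partial_S(A)=|\{(a,s)\in A\times S: a+s\notin A\}| .
$$

**Corollary 2** (Lev [3, Theorem 2]). *Let $m$ be a positive integer. If $S$ generates $G$ and every element of $S$ has order at most $m$, then*

$$
\partial_S(A)\ge\frac{|G|}{m}\,F\!\left(\frac{|A|}{|G|}\right).
$$

*Proof.* We first note that for all $x_1,\dots,x_l\in[0,1]$,

$$
F\Big(\frac1l\sum_i x_i\Big)\le\frac1l\sum_iF(x_i)+\max_i x_i-\min_i x_i. \tag{3}
$$

Indeed, let $a=\min x_i$ and $b=\max x_i$, and write $x_i=\lambda_ia+(1-\lambda_i)b$ with $\lambda_i\in[0,1]$. By concavity, $F(x_i)\ge\lambda_iF(a)+(1-\lambda_i)F(b)$. Averaging over $i$ and applying (1) with $\lambda=\frac1l\sum\lambda_i$ gives (3).

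Now use induction on $|S|$. If $S$ is empty, then $G$ is trivial and both sides vanish. Otherwise fix $s\in S$, and let $H$ be the subgroup generated by $S\setminus\{s\}$. The group $G/H$ is generated by $s+H$, so its order $l$ is at most $m$. For $i\in\mathbb Z/l\mathbb Z$, let $x_i$ be the density of $A$ in the coset $is+H$. The mean of the $x_i$ is $|A|/|G|$.

By the induction hypothesis in each coset, the generators other than $s$ contribute at least

$$
\frac{|H|}m\sum_iF(x_i)=\frac{|G|}m\cdot\frac1l\sum_iF(x_i)
$$

to $\partial_S(A)$. The generator $s$ contributes at least

$$
|H|\sum_i\max\{x_i-x_{i+1},0\}\ \ge\ \frac{|G|}m\,\big(\max_i x_i-\min_i x_i\big),
$$

as one sees by following the cycle from a largest $x_i$ to a smallest one. Add these two bounds and apply (3). ∎

## 4. Exponents $0<p\le1$

Let $\mathcal F_0^{(p)}$ be defined like $\mathcal F_0$, with $|b-a|^p$ in place of $|b-a|$ in (1). Lev [3, Section 5] raised the problem of finding an explicit expression for the largest function in this class, for each $p>0$. We solve it for $0<p\le1$. Exponents $p>1$ are not treated here, since the dilation step uses the concavity of $t^p$.

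Fix $0<p\le1$. For integers $k\ge1$ and real $x\ge0$, put

$$
s_k=\sum_{j=0}^{k-1}p^j,\qquad r_k=\sum_{j=0}^{k-1}jp^j,\qquad
u_k(x)=s_k\,p^{-r_k/s_k}\,x^{1-1/s_k}.
$$

In particular $u_1\equiv1$. When $p=1$ we have $u_k(x)=kx^{1-1/k}$.

**Theorem 3.** *For $0<p\le1$, the function $F^{(p)}(x)=\inf_{k\ge1}u_k(\|x\|)$ belongs to $\mathcal F_0^{(p)}$, and $f\le F^{(p)}$ for every $f\in\mathcal F_0^{(p)}$.*

*Proof.* Each $u_k$ is non-negative, non-decreasing and concave, and $u_2(0)=0$. So $F^{(p)}$ is concave, symmetric about $\frac12$, at most $1$, and zero at both endpoints.

We have $s_{k+1}=ps_k+1$ and $r_{k+1}=p(r_k+s_k)$. For $x\ge0$ and $b>0$, put $Y=x\,p^{-1-r_k/s_k}\,b^{-1/s_k}$. The weighted AM–GM inequality gives

$$
\frac xb\,u_k(b)+b^p\ =\ ps_kY+b^p\ \ge\ s_{k+1}\big(Y^{ps_k}b^p\big)^{1/s_{k+1}}\ =\ u_{k+1}(x). \tag{4}
$$

For each $x>0$, equality holds at the value $b>0$ that solves $Y=b^p$.

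*Membership.* Let $x,b\in[0,1]$ and $c=\|b\|$. By (4),

$$
cF^{(p)}(x)\le c\,u_{k+1}(x)\le xu_k(c)+c^{1+p},
$$

the case $c=0$ being trivial. Taking the infimum over $k$ gives

$$
cF^{(p)}(x)\le xF^{(p)}(b)+c^{1+p}.
$$

We also have

$$
(b-c)F^{(p)}(x)\le b-c\le b^{1+p}-c^{1+p}.
$$

The last inequality is trivial for $b\le\frac12$. On $[\frac12,1]$, the function $b^{1+p}-(1-b)^{1+p}$ is concave, because its second derivative $p(1+p)\big(b^{p-1}-(1-b)^{p-1}\big)$ is non-positive in the interior. It agrees with $2b-1=b-c$ at both ends, so the inequality holds there too.

Adding, we obtain $bF^{(p)}(x)\le xF^{(p)}(b)+b^{1+p}$. As with (2), this settles chords that end at $0$ or $1$. Step 2 now applies with the last term of $R(t)$ replaced by $(b_t-a_t)^p=t^p(b-a)^p$, which is still concave in $t$. Hence $F^{(p)}\in\mathcal F_0^{(p)}$.

*Maximality.* Let $f\in\mathcal F_0^{(p)}$. By symmetry and the boundary condition, it suffices to show that $f\le u_k$ on $(0,1]$ for every $k$. The chord over $[0,1]$ gives $f\le1=u_1$. Suppose that $f\le u_k$ on $(0,1]$. Fix $x\in(0,1]$, and choose $b>0$ giving equality in (4).

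* If $x\le b\le1$, the chord over $[0,b]$ gives $f(x)\le\frac xb f(b)+b^p\le u_{k+1}(x)$.
* If $b>1$, then $f(x)\le1<b^p\le u_{k+1}(x)$.
* If $b<x$, then $f(x)\le u_k(x)\le\frac xb u_k(b)\le u_{k+1}(x)$, since $u_k(y)/y$ is decreasing.

This completes the induction. ∎
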